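\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\def\calE{\mathcal{E}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calW{\mathcal{W}}
\def\calZ{\mathcal{Z}}
\def\gothX{\mathfrak{X}}
\def\gothq{\mathfrak{q}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\bfE{\mathbf{E}}
\newcommand{\rb}{{\bar\rho}}
\newcommand{\TU}{\TT\llbracket U\rrbracket}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Irreducible components of the spectral curve]{Irreducible components of the spectral curve of overconvergent modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

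\begin{abstract}
We determine the irreducible components of the non-ordinary spectral curve of $U_p$, for absolutely irreducible residual representations that are reducible and very generic at $p\geq 11$. Each irreducible component of the big Hecke algebra carries exactly one of them. In particular, the two $p$-stabilizations of a non-ordinary eigenform lie on a common component, and the curve is irreducible whenever the Hecke algebra is a domain. The proof turns bounded functions on the curve into Hecke operators by summing residues of the resolvent of $U_p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article concerns the global geometry of $p$-adic families of modular forms. Harron and Xiao \cite{HX} and Urban \cite{U} interpolated the Gauss--Manin connection in order to construct $p$-adic $L$-functions over whole eigencurves, and the theory of such operators is now highly developed (see \cite{GHH} and its references). The curves themselves are less well understood. An identity or a non-vanishing statement spreads by analytic continuation only along an irreducible component, so one wants to know which eigenforms lie on the same component. Coleman and Mazur \cite{CM} asked whether the components are even finite in number. There is one evident obstruction to joining two forms: they may lie on different components of the big Hecke algebra. We show that, for the spectral curve and under a genericity hypothesis, there is no other.

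We need some notation. Let $p\geq 11$ be a prime, let $N$ be prime to $p$, and let $\calO$ be the ring of integers of a finite extension of $\QQ_p$. Let $\rb$ be an absolutely irreducible representation of $G_\QQ$ over the residue field of $\calO$, arising from an eigenform of level $\Gamma_0(N)$. \emph{We assume throughout that $\rb|_{G_{\QQ_p}}$ is reducible and very generic}, meaning that
\[
\rb|_{I_p}\cong\begin{pmatrix}\omega^{a+b+1}&*\\0&\omega^b\end{pmatrix},\qquad 2\leq a\leq p-5.
\]
The extension may be split, and the deformation problem may be obstructed. Let $\calW$ be the disc of weight space determined by $\rb$, with Iwasawa algebra $\Lambda=\calO\llbracket w\rrbracket$; weight $k$ is the point $w_k=\exp(p(k-2))-1$. Let $C(w,t)\in\Lambda\llbracket t\rrbracket$ be the characteristic series of $U=U_p$ on the $\rb$-part of the overconvergent forms of tame level $\Gamma_0(N)$. Let $F(w,t)$ be its quotient by the ordinary factor. The zero locus $\calZ$ of $F$ is the non-ordinary \emph{spectral curve}. The non-ordinary eigencurve $\calE$, formed with $U$ and the $T_\ell$ for $\ell\nmid Np$, is finite over $\calZ$.

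By a \emph{classical eigenform} we mean one of level $\Gamma_0(N)$, of any weight $k\geq2$, with residual representation $\rb$. The \emph{big Hecke algebra} $\TT$ is the closed $\Lambda$-subalgebra of $\prod_f\overline\ZZ_p$ generated by the $T_\ell$ for $\ell\nmid Np$, where $f$ runs over the classical eigenforms. It is a reduced quotient of a Galois deformation ring. Each non-unit root $\alpha$ of $X^2-a_p(f)X+p^{k-1}$ gives a point $(f,\alpha)$ of $\calE$, with image $(w_k,1/\alpha)$ in $\calZ$.

\begin{thmA}
For each irreducible component $\gothX$ of $\Spec\TT$, there is a unique irreducible component $\calZ_\gothX$ of $\calZ$ that contains the images of all the points $(f,\alpha)$ with $f\in\gothX$. Every irreducible component of $\calZ$ is of this form. We have $\calZ_\gothX=\calZ_{\gothX'}$ if and only if the same non-unit eigenvalues of $T_p$ occur on $\gothX$ and on $\gothX'$ in each weight.
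\end{thmA}

Thus $\calZ$ is irreducible when $\TT$ is a domain. In every case, all the arcs of the infinite fern of Gouv\^ea and Mazur \cite{GM} inside $\gothX$ lie over a single irreducible curve.

We do not prove in general that only one component of $\calE$ maps into $\gothX$; for this we need a further hypothesis. Let $\TT_p\subseteq\TT$ be the closed $\Lambda$-subalgebra generated by the traces of the elements of $G_{\QQ_p}$.

\begin{cor}
If the function field of $\gothX$ is the fraction field of the image of $\TT_p$, then exactly one irreducible component of $\calE$ maps into $\gothX$. In particular, if $\TT_p=\TT$, the irreducible components of $\calE$ are in bijection with those of $\Spec\TT$.
\end{cor}

The closest earlier result is due to Liu, Truong, Xiao, and Zhao \cite{LTXZ2}. Under the same hypotheses on $\rb$, they prove the ghost conjecture of Bergdall and Pollack \cite{BP}. They deduce that $\calZ$ has at most $m$ irreducible components, where $m$ is defined by $\dim S_k(\Gamma_0(Np))_\rb=2mk/(p-1)+O(1)$ for $k\equiv a+2b+2\bmod{p-1}$. This gives irreducibility when $m=1$, but otherwise does not identify the components. Their results are an essential input here. Wang \cite{Wang} treats the ghost conjecture in non-generic cases, which we do not consider.

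Our method also recovers the Hecke algebra from the eigencurve.

\begin{thmB}
If $N=1$ and $m=1$, the ring of analytic functions on $\calE$ bounded by $1$ is the power series ring $\TU$.
\end{thmB}

Here is the idea of the proof of Theorem A. Let $P$ be an irreducible factor of $F$. The curves $F(w,t)=0$ and $F(w,-t)=0$ meet only at points coming from $p$-new forms. For a suitable integer $m_P$, the ratio
\begin{equation*}
h_P(w,t)=\frac{\big(P(w,t)P(w,-t)\big)^m}{F(w,-t)^{2m_P}}
\end{equation*}
has no poles on $\calE$, and away from those points it vanishes exactly where $P$ does. We show that it becomes an element of $\TU$ after multiplication by a power of $U$. By $q$-expansion duality, this amounts to showing that a certain infinite sum of residues lies in $\Lambda$. We prove that the sum converges off the closure of the integer weights, that its singularities there are removable, and that its norm is at most $1$ in the limit at the boundary of $\calW$. The product of all the $h_P$ is zero, so one of them vanishes on each component of $\Spec\TU$. The idea of combining integrality over $\Lambda$ with estimates at the boundary comes from \cite{LWX,LTXZ2}.

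\section{Newton polygons over weight space}
We recall the ghost theorem and draw from it the estimates that we need. The valuation $v$ is normalized by $v(p)=1$, and $\varpi$ is a uniformizer of $\calO$. Implied constants depend only on $p$, $N$, and $\rb$.

\subsection{The ghost series}\label{S:ghost}
Let $d_k^{\rm Iw}$ and $d_k^{\rm ur}$ be the normalized dimensions of \cite[Definition~1.5]{LTXZ2}. By the formulas of \cite[\S4]{LTXZ1}, we may number the integers congruent to $a+2b+2$ modulo $p-1$ in increasing order as $(k_j)_{j\in\ZZ}$, in such a way that $d^{\rm Iw}_{k_j}=2j$ whenever $k_j\geq2$. For $j\geq1$ put $d_j=d^{\rm ur}_{k_j}\leq j$. This sequence is non-decreasing and equals $2j/(p+1)+O(1)$. It takes each positive integer value either $a+2$ or $p-1-a$ times, hence at least four times.

Put $x_j=w_{k_j}$, so that $v(x_i-x_j)=1+v(i-j)$. By continuity, $x_j$ is defined for $j\in\ZZ_p$. The ghost coefficients are
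\[
g_n(w)=\prod_{j\geq1}(w-x_j)^{\mu_n(j)},\qquad \mu_n(j)=\max\{0,\min\{n-d_j,\,2j-d_j-n\}\}.
\]
The set $J_n=\{j:\mu_n(j)>0\}$ is an interval with endpoints $\frac{p+1}{2p}n+O(1)$ and $\frac{p+1}2n+O(1)$. Put $y_n=v(g_n(w))$. The \emph{ghost polygon} at $w$ is the lower convex hull of the points $(n,y_n)$, $n\geq0$. We write $s_n$ for its slope on $[n-1,n]$, and call $n$ a \emph{vertex} if $n=0$ or $s_n<s_{n+1}$. We use the following results.
\begin{itemize}
\item[(G1)] At every $w$, the Newton polygon of $F$ is the positive slope part of the ghost polygon, with all multiplicities multiplied by $m$. The curve $\calZ$ has finitely many irreducible components. Each is the zero locus of a series $P\in\Lambda\llbracket t\rrbracket$ with the same property for some positive integer $m_P$ in place of $m$ \cite[Theorems~1.3 and~1.16]{LTXZ2}.
\item[(G2)] The set of $w$ at which $n$ is not a vertex is a finite union of closed discs \cite[Theorem~5.19]{LTXZ1}.
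\item[(G3)] At $w=x_j$ and for $n\leq d_j$, we have $s_n+s_{2j+1-n}=k_j-1$ and $s_n\leq(k_j-1)/(p+1)$ \cite[Propositions~4.18 and~4.28]{LTXZ1}. If $b=0$, then $d_1=1$, so $g_1=1$ and $s_1=0$.
\item[(G4)] A classical eigenform of weight $k$ has $v(a_p)\leq(k-1)/(p+1)$ \cite[Theorem~1.13]{LTXZ2}. The dimension formulas of that paper give $\dim S_{k_j}(\Gamma_0(N))_\rb=md_j+O(1)$.
\end{itemize}

Suppose that $n<n'$ are vertices at every point of a domain. By slope factorization, the eigenvalues of $U$ with positive slope in $\{s_{n+1},\dots,s_{n'}\}$ are then the roots of a monic polynomial with analytic coefficients on that domain. We call them the \emph{block} $(n,n']$.

\subsection{Gauss points}
For $\kappa\in\ZZ$ and $d>0$, let $\xi(\kappa,d)$ be the Gauss point of the disc $v(w-x_\kappa)\geq d$. At this point $v(w-x_j)=\min\{d,1+v(j-\kappa)\}$. By continuity, (G1) also holds at Gauss points. Put
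\[
u=u(d)=(p-1)\int_0^dp^{-\lceil x\rceil}\,dx,\qquad\text{so that}\qquad \tfrac{p-1}p\min\{d,1\}\leq u\leq\min\{d,1\}.
\]

\begin{lemma}\label{L:size}
At $\xi(\kappa,d)$ we have $y_n=u\cdot\big(\frac{p-1}4n^2+O(n+p^d)\big)$.
\end{lemma}
\begin{proof}
Up to $O(1)$, the exponent $\mu_n(j)$ is the value at $j$ of
\[
x\mapsto\max\Big\{0,\min\Big\{n-\frac{2x}{p+1},\,\frac{2px}{p+1}-n\Big\}\Big\}.
\]
This function has bounded slopes, three break points, and integral $(p-1)^2n^2/4p$. The sum of $\mu_n(j)$ over a residue class modulo $p^i$ is therefore $(p-1)^2n^2/4p^{i+1}+O(p^i+n/p^i)$. Now $y_n$ is the integral over $0<x\leq d$ of this sum for the class of $\kappa$, with $i=\lceil x\rceil-1$.
\end{proof}

\begin{lemma}\label{L:vertex}
If $v(w-x_i)\leq(3+|i-n|)/2$ for all $i\geq1$, then $n$ is a vertex at $w$. For $n$ sufficiently large, it is enough to assume this for $i\in J_n$.
\end{lemma}
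\begin{proof}
Write $v_i=v(w-x_i)$. The definition of $\mu_n(j)$ gives
\begin{equation}\label{E:second}
y_{i+1}-2y_i+y_{i-1}=\sum_{d_j=i}v_j+\sum_{2j-d_j=i}v_j-2v_i\qquad(i\geq1).
\end{equation}
If $v(w)<1$, this is at least $2v(w)$ and we are done. Otherwise it is at least $4-2v_i$. Let $I$ be a finite interval of positive integers containing $n$, and choose $i_0\in I$ with $v_{i_0}$ maximal. Then $v_{i_0}-1\leq|I|/2$, and $v_i-1\leq v(i-i_0)$ for the other $i\in I$. The sum of \eqref{E:second} over $I$ is thus at least $2|I|-|I|-2|I|/(p-1)>0$. So $y_i-y_{i-1}<y_{i'}-y_{i'-1}$ whenever $i\leq n<i'$, and $n$ is a vertex.

For the second claim, choose $i_0\in J_n$ with $v_{i_0}$ maximal. Replacing $w$ by $\xi(i_0,v_{i_0})$ preserves $v_i$ for $i\in J_n$, and hence $y_n$. It increases no other $y_l$. So it suffices to treat this Gauss point. For $i\notin J_n$ we have $|i-n|\geq n/3$ and $v_i\leq1+v(i-i_0)=O(\log|i-n|)$, and the first claim applies.
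\end{proof}

\subsection{Good indices}\label{S:good}
Let $R$ be a large integer and let $1\leq\kappa\leq p^R$. Define
\begin{align*}
W(\kappa,R)&=\{w: v(w)\geq\tfrac12,\ \ v(w-x_j)\leq v(w-x_\kappa)\leq R\text{ for all }j\},\\
D(\kappa,R)&=\{w:v(w-x_\kappa)>R\}.
\end{align*}
The affinoid $W(\kappa,R)$ is a closed disc with finitely many open discs removed, one of which is $D(\kappa,R)$. Its Shilov boundary consists of the $\xi(\kappa,d)$ with $d\in\{\frac12,1,2,\dots,R\}$. As $\kappa$ varies, these affinoids cover the complement of the discs $D(\kappa,R)$ in $\{v(w)\geq\frac12\}$.

Call $n$ \emph{good} for $(\kappa,R)$ if $\min\{R-1,v(i-\kappa)\}\leq|i-n|/4$ for all $i\in\ZZ$. By Lemma~\ref{L:vertex}, a good $n$ is a vertex throughout $W(\kappa,R)$. Among $M$ consecutive integers, at most
\[
\sum_{s=1}^{R-1}(8s-1)(Mp^{-s}+1)\leq0.78M+4R^2
\]
are not good. Hence consecutive good integers differ by at most $20R^2$.

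Moreover, \emph{some good $n(\kappa,R)\geq p^{R-3}$ is a vertex throughout $W(\kappa,R)\cup D(\kappa,R)$}. Take the first good $n$ after $p^{R-1}$ if $\kappa\leq p^{R-2}$, and the first after $p^{R-3}$ otherwise. Then $J_n$ contains no integer congruent to $\kappa$ modulo $p^R$. So for $i\in J_n$, the function $v(w-x_i)$ is constant on $D(\kappa,R)$ and equal to its value at $\xi(\kappa,R)$. The second claim of Lemma~\ref{L:vertex} now applies.

\section{The spectral curve and its opposite}
We next compare $\calZ$ with its image under $t\mapsto-t$. We find where the two curves meet, and then bound how close they come elsewhere. A \emph{Steinberg point} is a point $(x_j,\pm p^{1-k_j/2})$ with $k_j>2$. By (G4) and classicality, the eigenforms of weight $x_j$ and slope $k_j/2-1$ are $p$-new, so they lie over Steinberg points.

\begin{lemma}\label{L:local}
Let $(w,1/\alpha)$ be a $\overline\QQ_p$-point of $\calZ$ that is not a Steinberg point.
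\begin{enumerate}
\item The Galois representations of all eigenforms above it have the same semisimplified restriction to $G_{\QQ_p}$.
\item The point $(w,-1/\alpha)$ is not on $\calZ$.
\item If $w=x_j$ and $v(\alpha)=k_j-1$, the reduction of $\alpha/p^{k_j-1}$ depends only on $\rb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the dual of the local Galois representation. Its determinant depends only on $w$. Let $\eta$ be the unramified character of $\QQ_p^\times$ with $\eta(p)=\alpha$. By \cite[Theorem~6.3]{Ki}, the $(\varphi,\Gamma)$-module of $V$ over the Robba ring contains $\calR(\eta)$. It is therefore an extension of some $\calR(\delta')$ by $\calR(\delta)$, with $\delta=x^{-i}\eta$. Here either $i=0$, or $i=k-1$ and the weight is $x^k$ times a finite order character, with $k\geq2$. \'Etaleness gives $v(\alpha)\geq i$, and the extension is non-split if $v(\alpha)>i$.

We use two facts from \cite{Cz1}. First, if $v(\alpha)>i$, the space of such extensions has dimension one, since we have excluded the Steinberg points. Second, if the weight has the above form and $i=0$, the extension splits over $\calR(x^{k-1}\delta')$; this forces $v(\alpha)\leq k-1$.

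For such a weight we conclude that $i=0$ if $v(\alpha)<k-1$, that $i=k-1$ if $v(\alpha)>k-1$, and that $x^{1-k}\eta$ is a constituent of $V$ if $v(\alpha)=k-1$. Thus $V^{\rm ss}$ is always determined by $(w,\alpha)$, which is (1). Changing the sign of $\alpha$ twists $V^{\rm ss}$ by the unramified quadratic character. The two constituents of $\rb|_{G_{\QQ_p}}$ are distinct on inertia, so (2) and (3) follow.
\end{proof}

The equality of signs in the next lemma is in the spirit of work of Anni, Ghitza, and Medvedovsky on Atkin--Lehner eigenspaces. We include a proof.

\begin{lemma}\label{L:steinberg}
Let $k=k_j>2$. Over a small disc around $x_j$, the slope $k/2-1$ part of the family of overconvergent forms with residual representation $\rb$ is a direct sum of families of eigenforms. Their $U$-eigenvalues can be listed as $\alpha_1,\dots,\alpha_\mu,\beta_1,\dots,\beta_\mu$, where $\alpha_i(x_j)=p^{k/2-1}=-\beta_i(x_j)$. Each $\alpha_i+\beta_{i'}$ has a simple zero at $x_j$.
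\end{lemma}
\begin{proof}
The first claim is the usual \'etaleness over weight space at $p$-new forms of non-critical slope \cite[\S B5]{C2}; forms that are old at $N$ are accounted for by the degeneracy maps. By \cite{Cz2}, the logarithmic derivative of the $U$-eigenvalue at $x_j$ is a fixed non-zero multiple of the $\calL$-invariant. If $\alpha_i+\beta_{i'}$ had a multiple zero, the two forms would have the same $\calL$-invariant and opposite signs. Their local representations would then differ by the unramified quadratic twist, which is impossible as above.

It remains to see that the two signs occur equally often. Let $B$ be the quaternion algebra ramified at $p$ and $\infty$. Let $\epsilon$ be the unramified quadratic character of the compact group $\Gamma=B_p^\times/\QQ_p^\times$. For a representation $\Sigma$ of $\Gamma$, let $S(\Sigma)$ be the space of $\Gamma$-equivariant $\Sigma$-valued automorphic forms on $B^\times$, of level $\Gamma_0(N)$ away from $p$, localized at the twist $\rb\otimes\omega^{1-k/2}$. This is an exact functor on $\calO[\Gamma]$-modules because $p\geq5$. By Jacquet--Langlands, we must compare the dimensions of $S(\Sigma)$ and $S(\Sigma\otimes\epsilon)$ for $\Sigma=\Sym^{k-2}\otimes\mathrm{Nrd}^{1-k/2}$.

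We may replace $\Sigma$ by a constituent of its reduction. This factors through a dihedral group of order $2(p+1)$. Either it is isomorphic to its twist by $\epsilon$, or it is a character of the reduced norm. In the second case both spaces vanish. Indeed, $\rb$ is not Eisenstein, and since $\omega^{a+1}\neq\omega^{\pm1}$, no twist of $\rb$ comes from a $p$-new form of weight $2$ and level $\Gamma_0(Np)$.
\end{proof}

Let $\Omega_n\subseteq\calW$ be the locus where both $n-1$ and $n$ are vertices. It contains $\xi(\kappa,d)$ for all $d\leq1$.

\begin{lemma}\label{L:congruent}
At every point of $\Omega_n$, any two eigenvalues $\alpha,\alpha'$ in the block $(n-1,n]$ satisfy $v(\alpha/\alpha'-1)>0$.
\end{lemma}
\begin{proof}
The units $\alpha g_{n-1}/g_n$ are the roots of a monic polynomial whose coefficients are analytic and bounded by $1$ on $\Omega_n$. By (G2), $\Omega_n$ is an open disc with finitely many closed discs removed. By the maximum principle, these coefficients have constant reduction. It is therefore enough to prove the assertion at one point of $\Omega_n$.

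By Lemma~\ref{L:vertex}, a point $x_j$ with $j\in\ZZ_p$ lies in $\Omega_n$ unless $v(j-i)>(1+\delta)/2$ for some integer $i$ at distance $\delta$ from $\{n-1,n\}$. The exceptional $j$ have measure at most $\frac2p+\frac4{p(p-1)}<\frac14$. By (G2), the positive integers $j$ with $x_j\notin\Omega_n$ then have density less than $\frac14$.

Similarly, the $j$ with $x_j\notin\Omega_{2j}$ have upper density less than $\frac14$. To see this, use the second claim of Lemma~\ref{L:vertex}, note that $j\notin J_{2j-1}\cup J_{2j}$, and write $i=2j+e$. Only $|e|=O(\log j)$ can violate the condition. Each $e$ excludes one residue class of $j$, of the same measure as before.

Suppose first that $b=0$. By (G3), $s_{2j}=k_j-1$ at $x_j$. If $x_j\in\Omega_{2j}$, Lemma~\ref{L:local}(3) thus proves the assertion for $n=2j$. Next let $2\leq n\leq d_j$ and $x_j\in\Omega_n$. By (G3), the eigenvalues of slopes $s_n$ and $s_{2j+1-n}$ at $x_j$ are classical and $p$-old, and they are exchanged by $\alpha\mapsto p^{k_j-1}/\alpha$. So $x_j\in\Omega_{2j+1-n}$, and the assertions for $n$ and $2j+1-n$ are equivalent. For odd $n\geq3$, the density bounds provide a large $j$ such that $x_j\in\Omega_n$ and $x_{j'}\in\Omega_{2j'}$, where $2j'=2j+1-n$. This settles odd $n$. The same equivalence then settles even $n$.

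For general $b$, choose $k\geq2$ with $k-1\equiv-b\bmod{p-1}$ and $w_{2-k}\in\Omega_n$. The operator $\theta^{k-1}$ arising from the Gauss--Manin connection multiplies $U$-eigenvalues by $p^{k-1}$. For $s>0$, it maps the slope $s$ forms of weight $2-k$ isomorphically onto the slope $s+k-1$ forms of weight $k$ \cite{C1}. It replaces $\rb$ by $\rb\otimes\omega^{-b}$. By (G1), the multiplicity $m$ of this twist divides that of $\rb$. The argument applies to any two cyclotomic twists, so the multiplicities agree. Our block is therefore carried to a block of length one for $\rb\otimes\omega^{-b}$, where the assertion is known.
\end{proof}

Deeper in $\calW$ the blocks merge, and opposite eigenvalues can be highly congruent. For a block $\alpha_1,\dots,\alpha_M$ we measure this by
\[
X^\pm=\sum_{i\neq i'}\big(v(\alpha_i\pm\alpha_{i'})-\min\{v(\alpha_i),v(\alpha_{i'})\}\big)\geq0.
\]
At $\xi(\kappa,d)$ with $d\leq1$, Lemma~\ref{L:congruent} gives $X^+=0$. If $m=1$, the slopes there are distinct, so $X^-=0$ too. The next result is a Harnack inequality.

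\begin{proposition}\label{P:harnack}
Let $n<n'$ be consecutive good integers for $(\kappa,R)$, with $n\geq p^{R-3}$. For the block $(n,n']$ we have $X^+=O(n^{1/2})$ at $\xi(\kappa,d)$, for all $d\leq R$. If $m=1$, the same holds for $X^-$.
\end{proposition}
\begin{proof}
Call a \emph{hole} a disc $v(w-x_i)>\rho$ with $\rho=(3+|i-l|)/2$, where $l\in\{n,n'\}$ and $i\in J_l$. By Lemma~\ref{L:vertex}, the block is defined on the complement $Y$ of the holes in $\{v(w)\geq\frac12\}$. It has $M=O(R^2)$ elements. Put
\[
H=\prod_{n<d_j<n'}(w-x_j)\prod_{n<2j-d_j<n'}(w-x_j),\qquad
\psi=H^{M^2}\prod_{i\neq i'}(\alpha_i\pm\alpha_{i'})\prod_i\alpha_i^{1-M}.
\]
By \eqref{E:second}, two slopes in the block differ by at most $v(H)$. So $\psi$ is analytic on $Y$, and $v(\psi)\geq X^\pm\geq0$. Let $z(d)$ be the value of $v(\psi)$ at $\xi(\kappa,d)$, for $\frac12\leq d\leq R$. We have $z(1)\leq M^2\deg H=O(R^6)$. The function $z$ is concave between consecutive integers, since the corresponding open annuli contain no holes. In particular, its left derivative satisfies $z'(1^-)\leq2z(1)$.

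Let $1\leq s<R$ be an integer. Put $\lambda_s=\sum1/(\rho-s)$, summed over the holes with $v(x_i-x_\kappa)=s$. We claim that
\begin{equation}\label{E:jump}
z'(s^+)\leq z'(s^-)+\lambda_sz(s).
\end{equation}
For a sufficiently divisible positive integer $K$, consider
\[
\Psi=\psi^K\prod\big(p^{-s}(w-x_i)\big)^{Kz(s)/(\rho-s)},
\]
with the product over the same holes. Then $v(\Psi)=Kz(s)$ at $\xi(\kappa,s)$, and $v(\Psi)\geq Kz(s)$ at the boundary of each of these holes. By the maximum principle, $v(\Psi)\geq Kz(s)$ on $Y\cap\{v(w-x_\kappa)=s\}$. Hence the reduction of $p^{-Kz(s)}\Psi$ at $\xi(\kappa,s)$ is a rational function with no poles outside the directions of $x_\kappa$ and $\infty$. Its orders in these two directions are $Kz'(s^+)$ and $-Kz'(s^-)-K\lambda_sz(s)$. Their sum is at most $0$, which is \eqref{E:jump}.

For the holes in question, goodness gives $|i-l|\geq4(s-1)$, and so $\rho-s\geq(2+|i-l|)/4$. The indices $i$ lie in one class modulo $p^{s-1}$ and are $O(n)$. Therefore $\lambda_s=O(1/s+p^{-s}\log n)$. By \eqref{E:jump} and concavity, $\max\{z(d),z'(d^-)\}$ grows by a factor of at most $2+\lambda_s$ on $[s,s+1]$. For $1\leq d\leq R$ we obtain
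\[
z(d)\leq O(R^6)\prod_{s<R}(2+\lambda_s)\leq2^RR^{O(1)}\exp\big(O((\log\log n)^2)\big).
\]
Since $p^{R-3}\leq n$ and $p\geq11$, we have $2^R=O(n^{0.3})$, and the result follows.
\end{proof}

\section{Hecke operators from residues}
We now estimate the resolvent of $U$, sum its residues against $h_P$, and deduce the theorems.

\subsection{Katz expansions}\label{S:katz}
We adapt the estimates of Katz \cite[\S\S2.6, 3.11]{K} and Wan \cite{Wan} to the $\rb$-part. Write $E=E_{p-1}$. Let $\pi$ be the projector onto the $\rb$-part of $p$-adic forms. It is the limit of the powers $\tau^{n!}$ of a fixed polynomial $\tau$ in the $T_\ell$.

The reductions of the lattices $S_{k_{2+i}}(\Gamma_0(N),\calO)$, for $i\geq0$, form an increasing sequence of Hecke modules. Choose forms $B$, of weights $k_{2+i(B)}$, that lift a basis adapted to this filtration, with each $B$ either fixed or killed by $\pi$. Let $s\geq0$. A $p$-adic cusp form of weight $k_{2+s}$ has a unique expansion $g=\sum c_BE^{s-i(B)}B$. For $0\leq r<1$ put
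\[
v_r(g)=\inf_B\big(v(c_B)-r\,i(B)\big).
\]
This is concave in $r$. For $r$-overconvergent $g$, it is the valuation of the supremum norm of $g/E^s$ on the region $v(E)\leq r$. We use the same notation for the supremum norm on functions.

Isogenies of degree prime to $p$ preserve $v(E)$ on this region. Hence the $T_\ell$ and $\pi$ do not decrease $v_r$. There is also a constant $c$, independent of $s$ and $r$, such that
\begin{equation}\label{E:improve}
v_{pr}(Ug)\geq v_r(g)-c\qquad\text{for }r<1/(p+1).
\end{equation}
For $s=0$ this is Katz's estimate. The general case follows from $U(E^sg)=E^sU((E/VE)^sg)$, because $|E/VE|=1$ on the region $v(E)\leq r$. Here $V$ is the operator $q\mapsto q^p$.

Replace each basis element $E^{s-i(B)}B$ by its image under $\pi$ or $1-\pi$, according as $\pi$ fixes or kills $B$. The change has $v_0>0$, and $v_r\geq-r\,i(B)$ for all $r<1$. By concavity the last inequality is strict. So the new basis is still orthogonal for every $v_r$, with the same norms. The $\rb$-part in weight $k_{2+s}$ thus has a basis $f_1,f_2,\dots$ with
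\begin{equation}\label{E:basis}
v_r\Big(\sum c_nf_n\Big)=\inf_n\big(v(c_n)-r\,i_n\big),\qquad i_n=\frac{(p+1)n}{2m}+O(1).
\end{equation}
The $i_n$ do not depend on $s$, and the estimate for them comes from (G4).

\subsection{Families with integral $q$-expansions}\label{S:families}
Following Coleman \cite{C2}, we make families by multiplying by an Eisenstein series. Let $\bfE\in1+q\Lambda\llbracket q\rrbracket$ be the series whose value at $x_{2+s}$ is the ordinary Eisenstein series of weight $s(p-1)$ with constant term $1$. It is congruent to $1$ modulo $w-x_2$.

The function $g=\bfE(x_{2+s})/E^s$ has $v_0(g-1)\geq1$. Fix $0<r<1/(p+1)$. Since $\bfE$ is fixed by $U$, the argument for \eqref{E:improve} and concavity give $v_{pr}(g)\geq v_r(g)-c\geq v_{pr}(g)/p-c$. So $v_{pr}(g)$, which is finite, is bounded below independently of $s$. By concavity again, there is $r_0=p^{-J}/(p+1)$, with $J\geq1$, such that $v_{r_0}(g-1)>0$ for all $s\geq0$. By continuity this holds for all $s\in\ZZ$, after increasing $J$.

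Let $L$ be the $\calO$-module of $r_0$-overconvergent cusp forms of weight $k_2$ and level $\Gamma_0(N)$ with $q$-expansion in $\calO\llbracket q\rrbracket$. For $\phi\in L$ put
\[
\Phi=U^J\pi(\bfE\phi)\in\Lambda\llbracket q\rrbracket,\qquad G_\phi(w,t)=\sum_{i\geq1}a_{p^i}(\Phi)t^i\in\Lambda\llbracket t\rrbracket.
\]
The limit defining $\pi$ exists coefficientwise in $\Lambda$, because it exists at each $x_j$ and $\Lambda$ is compact. The series $\Phi$ is a family of overconvergent forms. By \eqref{E:improve}, there is an integer $c_\phi\geq0$ with $v_{1/(p+1)}(\Phi(x_j))\geq-c_\phi$ for all $j\geq2$.

\begin{lemma}\label{L:resolvent}
The series $A=CG_\phi$ is entire in $t$. Let $n$ be a vertex at $\xi(\kappa,d)$, with $p^d\leq p^3(n+1)$ and $\sigma:=s_{n+1}>0$. Then $\sigma\asymp u\cdot(n+1)$. The Gauss valuations on the circle $v(t)=-\sigma$ over $\xi(\kappa,d)$ satisfy
\[
v(A)-v(C)\geq-\nu_0\sigma-c_\phi u,
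\]
where the integer $\nu_0\geq0$ is independent of $\phi$, $n$, $\kappa$, and $d$.
\end{lemma}
\begin{proof}
Put $\gamma=(p-1)/4m$ and write $A=\sum A_lt^l$. First let $w=x_j$ with $j\geq2$. Letting $r$ tend to $1/(p+1)$ in \eqref{E:improve}, we see that the $(l,l')$ entry of $U$ in the basis \eqref{E:basis} has valuation at least $(p\,i_l-i_{l'})/(p+1)-c$. The operator $U'g=Ug+p^{c_\phi}a_1(g)\,U\Phi$ satisfies the same bound. So the principal minors of size $l$ of both operators have valuation at least $\gamma l^2-O(l)$. Since $\det(1-tU')=C-p^{c_\phi}A$, we obtain
\[
v(A_l(x_j))\geq H_l:=\gamma l^2-O(l)-c_\phi\qquad(j\geq2).
\]

Now expand $A_l=\sum_{i\geq0}c_i(w-x_2)\cdots(w-x_{i+1})$ with $c_i\in\calO$. The formula for divided differences gives $v(c_i)\geq H_l-i-v(i!)\geq H_l-\frac{ip}{p-1}$. As $v(c_i)\geq0$ and $0\leq u\leq1$, it follows that $v(c_i)\geq u(H_l-\frac{ip}{p-1})$. At $\xi(\kappa,d)$, the product of the $i$ linear factors has valuation at least
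\[
\int_0^d\lfloor ip^{1-\lceil x\rceil}\rfloor\,dx\geq\frac{ipu}{p-1}-\max\{d-1,0\}.
\]
Hence $v(A_l)\geq uH_l-\max\{d-1,0\}$ there. In particular, $A$ is entire.

By convexity, $y_n\leq n\sigma$ and $\sigma\leq y_{n+1}-y_n$. Every positive slope is at least $\min\{d,1\}$, since the polygon rises with $d$ and its slopes are integer multiples of $d$ for $d\leq1$. Lemma~\ref{L:size} now gives $\sigma\asymp u\cdot(n+1)$. On the circle we get
\[
v(A)=\min_l\big(v(A_l)-l\sigma\big)\geq-\frac{\sigma^2}{4\gamma u}-O(\sigma)-c_\phi u.
\]
On the other hand, (G1) gives $v(C)\leq v(F)\leq m(y_l-l\sigma)+m\sigma$ for every $l\geq1$. Taking $l=\lceil\sigma/2\gamma mu\rceil$ and using Lemma~\ref{L:size}, we find $v(C)\leq-\sigma^2/4\gamma u+O(\sigma)$.
\end{proof}

Put $\nu=\nu_0+1$. Let $P$ be as in (G1), and let $h=h_P$ be the function defined in the introduction.

\begin{proposition}\label{P:residue}
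There is an $\calO$-linear map $e:L\to\Lambda$ with the following property, also after finite extension of scalars. Suppose that $\bfE(x_j)\phi$ is a normalized $p$-old eigenform with residual representation $\rb$ and non-unit $U$-eigenvalue $\alpha$. Then
\[
e(\phi)(x_j)=\alpha^{J+\nu}h(x_j,1/\alpha).
\]
\end{proposition}
\begin{proof}
On a domain where $n$ is a vertex, let $e_n(w)$ be the sum of the residues of $-G_\phi\,h\,t^{-\nu-1}dt$ at the points $t=1/\alpha$ with $\alpha$ in the block $(0,n]$.

\emph{The function $e_n$ is analytic.} By Lemma~\ref{L:local}(2), only the Steinberg points need attention. We use the notation of Lemma~\ref{L:steinberg}. Decomposing the slope $k_j/2-1$ part of $\Phi$ into eigenfamilies, we see that the contribution of $\alpha_i$ is an analytic function of $w$ times $h(w,1/\alpha_i)$. The denominator $F(w,-1/\alpha_i)^{2m_P}$ vanishes at $x_j$ to order exactly $2\mu m_P$. By (G1), $P$ contains $2\mu m_P/m$ of the factors $1-\alpha_{i'}t$ and $1-\beta_{i'}t$, counted with multiplicity. So the numerator of $h(w,1/\alpha_i)$ vanishes to order at least $2\mu m_P$. The same argument applies to $\beta_i$.

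\emph{The contribution of one slope.} Consider a circle as in Lemma~\ref{L:resolvent}, and rescale $t$ so that it is the unit circle. Let $Q$ be the monic polynomial whose roots are the zeros of $F$ on it. By (G1), $h$ has Gauss norm $1$. Our differential therefore has the form
\[
\frac{S(t)\,dt}{Q(t)Q(-t)^{2m_P}},
\]
where $S$ is analytic on the circle and $v(S)\geq\sigma-c_\phi u$. The resultant of $Q(t)$ and $Q(-t)$ is a linear combination of them with integral polynomial coefficients. Its valuation is the quantity $X^+$ for the eigenvalues of slope $\sigma$. So the sum of the residues at the roots of $Q$ has valuation at least
\begin{equation}\label{E:term}
\sigma-c_\phi u-2m_PX^+.
\end{equation}

\emph{Convergence.} On the annulus $0<v(w)<1$, every $n$ is a vertex and $X^+=0$. By \eqref{E:term}, the $e_n$ converge there to a Laurent series $e$, which depends linearly on $\phi$ and satisfies
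\begin{equation}\label{E:boundary}
v(e)\geq-c_\phi d\quad\text{at }\xi(\kappa,d),\text{ for }0<d<1.
\end{equation}
Next let $n<n'$ be consecutive good integers for $(\kappa,R)$, with $n\geq p^{R-3}$. Apply \eqref{E:term} and Proposition~\ref{P:harnack} at the Shilov boundary of $W(\kappa,R)$. For large $R$ this gives
\begin{equation}\label{E:tail}
v(e_{n'}-e_n)\geq c_1n-c_\phi\quad\text{on }W(\kappa,R),
\end{equation}
with $c_1>0$ independent of $n$, $\kappa$, and $R$. Thus $e$ continues analytically to each $W(\kappa,R)$. The intersection of two of these affinoids is connected and contains the annulus $\frac12\leq v(w)<1$, so the continuations glue.

\emph{Removal of the singularities.} Consider the Mittag-Leffler decomposition of $e$ on the complement of the discs $D(\kappa,R)$. For $n=n(\kappa,R)$, the function $e_n$ is analytic on $W(\kappa,R)\cup D(\kappa,R)$. So the principal part of $e$ at $D(\kappa,R)$ is that of $e-e_n$. By \eqref{E:tail}, it has valuation at least $c_1p^{R-3}-c_\phi$. The sum of these principal parts is the polar part of the Laurent series $e$, which does not depend on $R$. Letting $R\to\infty$, we see that it is zero. Hence $e$ is a power series, and letting $d\to0$ in \eqref{E:boundary} gives $e\in\Lambda$.

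Finally, let $x_j\in D(\kappa,R)$. By the maximum principle, the bound on $e-e_{n(\kappa,R)}$ also holds at $x_j$. So $e(x_j)$ is a limit of values $e_n(x_j)$ with $n\to\infty$. For $\phi$ as in the statement, $G_\phi(x_j,t)=\alpha^{J+1}t/(1-\alpha t)$, and these values are eventually equal to $\alpha^{J+\nu}h(x_j,1/\alpha)$.
\end{proof}

\begin{proposition}\label{P:hecke}
For each irreducible component $\{P=0\}$ of $\calZ$, there is an element $\Theta_P\in\TU$ that vanishes at a point $(f,\alpha)$ of weight $k$ if and only if $P(w_k,1/\alpha)=0$.
\end{proposition}
\begin{proof}
Our component is also a component of the spectral curve of tame level $N^2$. We apply Proposition~\ref{P:residue} at that level, with $F$, $m$, $L$, and $h$ defined accordingly.

Choose $\phi_1,\phi_2,\ldots\in L$ lifting a basis of $L/\varpi L$. The $q$-expansions $\bfE\phi_i$ are linearly independent modulo the maximal ideal of $\Lambda$. For each $l$, there are therefore elements $c_{l,n}\in\Lambda$, almost all zero, such that
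\[
\sum_nc_{l,n}a_n(\bfE\phi_i)=e(\phi_i)\qquad(i\leq l).
\]
The span of the $\phi_i$ is $\varpi$-adically dense in $L$. Hence $\sum_nc_{l,n}a_n(\bfE\phi)$ tends to $e(\phi)$ for every $\phi\in L$. Let $\Theta_P$ be a limit point, in the compact ring $\TU$, of the elements
\[
\sum_{(n,Np)=1}\ \sum_{i\geq0}c_{l,np^i}T_nU^i.
\]

Given $(f,\alpha)$, take the corresponding $p$-stabilized newform and delete the terms $a_nq^n$ with $(n,N)>1$. The result is a normalized eigenform of level $\Gamma_0(N^2p)$. By \S\ref{S:families}, it equals $\bfE(w_k)\phi$ for some $\phi$ in a scalar extension of $L$. Consequently
\begin{equation}\label{E:value}
\Theta_P(f,\alpha)=e(\phi)(w_k)=\alpha^{J+\nu}h(w_k,1/\alpha).
\end{equation}
By Lemma~\ref{L:local}(2), neither $F$ nor $P$ vanishes at $(w_k,-1/\alpha)$. The claim follows.
\end{proof}

We also need the known fact that $U$ is a free variable over $\TT$ (compare \cite{G}).

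\begin{lemma}\label{L:free}
An element $\Theta\in\TU$ that vanishes at every $(f,\alpha)$ is zero.
\end{lemma}
\begin{proof}
Suppose that $\Theta$ has lowest term $TU^i$ with $T\neq0$. Choose a normalized classical eigenform $f$ with $T(f)\neq0$, and put $g=V^{2i}(1-VU)f$. Then $\Theta^2g=T(f)^2(1-VU)f\neq0$.

The form $g$ is a $p$-adic limit of forms $g_l\in S_{k(l)}(\Gamma_0(N))_\rb$, whose weights tend $p$-adically to that of $f$. Let $\pi'=1-\lim U^{n!}$, so that $\pi'g=g$. On $p$-old forms, $\TT$ acts semisimply and $U$ has Jordan blocks of size at most $2$. So $\Theta^2\pi'g_l=0$. The operator $\Theta^2\pi'$ is a limit of Hecke operators with coefficients in $\Lambda$, and so preserves congruences between forms of congruent weights. Hence $\Theta^2g=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem A}
Let $\gothX=\Spec\TT/\gothq$. The product of the finitely many $\Theta_P$ vanishes at every $(f,\alpha)$, so it is zero by Lemma~\ref{L:free}. Since $(\TT/\gothq)\llbracket U\rrbracket$ is a domain, some $\Theta_P$ is zero in this ring. By Proposition~\ref{P:hecke}, the component $\calZ_\gothX=\{P=0\}$ contains the images of all $(f,\alpha)$ with $f\in\gothX$.

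For the rest we use standard properties of the eigencurve \cite{CM,B}. Each irreducible component of $\calE$ maps onto a component of $\calZ$, and into a component of $\Spec\TT$. The points $(f,\alpha)$ with $f$ non-ordinary are Zariski dense in it. Thus a component of $\calE$ that maps into $\gothX$ maps onto $\calZ_\gothX$. This shows that every component of $\calZ$ is some $\calZ_\gothX$.

Classical eigenforms are Zariski dense in $\Spec\TT$, so some $f$ lies on $\gothX$ and on no other component. A component $\calE_\gothX$ of $\calE$ through $(f,\alpha)$ then maps into $\gothX$. Its image must be $\calZ_\gothX$, which proves uniqueness.

Suppose that $\calZ_\gothX=\calZ_{\gothX'}$, and let $f'\in\gothX'$ be non-ordinary of weight $k$. Some point of $\calE_\gothX$ has the same weight and $U$-eigenvalue as $(f',\alpha)$. Its slope is less than $k-1$ and different from $k/2-1$, so it is classical and $p$-old. It gives $f\in\gothX$ with $a_p(f)=a_p(f')$. Conversely, if the same non-unit eigenvalues occur on $\gothX$ and $\gothX'$, then $\calZ_{\gothX'}$ contains a Zariski dense subset of $\calZ_\gothX$. \qed

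\subsection{Proof of the Corollary}
Let $\calE_1$ be a component of $\calE$ that maps into $\gothX$. By Lemma~\ref{L:local}(1), the values of $\TT_p$ at a point of $\calE$ depend only on its image in $\calZ$, away from the Steinberg points. So an element of $\TT_p$ that vanishes on $\calE_1$ vanishes at every classical $f\in\gothX$, and hence on $\gothX$.

By hypothesis, each $T_\ell$ is a ratio of two elements of $\TT_p$ on $\gothX$. We have just seen that the denominator does not vanish identically on $\calE_1$. Thus, outside a countable set, a point of $\calE_1$ is the only point of $\calE$ over $\gothX$ with its image in $\calZ$. Any other component mapping into $\gothX$ also maps onto $\calZ_\gothX$, so it equals $\calE_1$. \qed

\subsection{Proof of Theorem B}
Let $N=m=1$, and let $h$ be an analytic function on $\calE$ bounded by $1$. We repeat the proof of Proposition~\ref{P:residue} with $e_n=a_1(hU^\nu\Phi_n)$, where $\Phi_n$ is the projection of $\Phi$ to the block $(0,n]$. This is analytic, because functions on $\calE$ act on the finite slope forms.

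At the Gauss points that we used, $X^-$ is finite, so the eigenvalues in the blocks concerned are distinct. Each contributes a value of $h$ times a residue of $-G_\phi t^{-\nu-1}dt$. After rescaling, the derivative of $Q$ at a root has valuation at most $X^-$. So \eqref{E:term} holds with $X^-$ in place of $2m_PX^+$, and the rest of the argument is unchanged. As in \eqref{E:value}, we obtain an element of $\TU$ that agrees with $U^{J+\nu}h$ at all the points $(f,\alpha)$, and hence on $\calE$.

By Lemma~\ref{L:free}, we may regard $h$ as an element of $\TU[1/U]$. The same argument gives $U^{J+\nu}h^l\in\TU$ for all $l\geq1$. Since $\TT$ is reduced, $h$ can involve no negative power of $U$. Conversely, every element of $\TU$ defines a function on $\calE$ bounded by $1$. \qed

\end{document}
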